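\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\be}{\mathbf{e}}
\newcommand{\udim}{\underline{\dim}\,}

\begin{document}

\title[A local proof of the module-theoretic expansion formula]
{A local proof of the module-theoretic form of Schiffler's expansion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"ustle and Zhang expressed Schiffler's sum over complete $(\Gamma,\gamma)$-paths through the index and the submodules of a string module. We give a short proof of their formula, for all curves on an unpunctured surface, by working in one triangle at a time. We also deduce their comparison with Palu's cluster character.
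\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface with non-empty boundary, and let $M\subset\partial S$ be a finite set meeting every boundary component. Fix a triangulation $\Gamma$ of $(S,M)$. By a \emph{curve} we mean a non-contractible path with endpoints in $M$, up to homotopy. It may intersect itself.

Fomin, Shapiro and Thurston \cite{FST} attached to these data a cluster algebra with exchange matrix $B_\Gamma$, whose cluster variables correspond to the internal arcs. Schiffler \cite{S}, extending his work with Thomas \cite{ST}, computed the variable of an arc $\gamma$ as a sum $E^\Gamma_\gamma$ over complete $(\Gamma,\gamma)$-paths. This sum makes sense for every curve. A curve also determines a string module $M(\Gamma,\gamma)$ over the Jacobian algebra of $\Gamma$ \cite{ABCP}. Let $\Ind_\Gamma(\gamma)$ be the index given by its minimal injective presentation, and let $\mu_\be(\Gamma,\gamma)$ count the submodules of dimension vector $\be$ spanned by part of the string basis. Our purpose is to give a simpler proof of the main theorem of Br\"ustle and Zhang.

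\begin{theorem}[\cite{BZ1}]\label{main}
For every curve $\gamma$ in $(S,M)$,
\[
E^\Gamma_\gamma=\sum_{\be}\mu_\be(\Gamma,\gamma)\,X^{\Ind_\Gamma(\gamma)+B_\Gamma\be}\,Y^{\be}.
\]
\end{theorem}

The proof rests on two observations. First, the side joining two corners of a triangle is what remains after removing the two sides opposite to them. Hence the exponent of a path is a sum of independent contributions from its even arcs, and reversing an even arc contributes a column of $B_\Gamma$. Second, the odd arcs of the path belonging to the zero submodule count bases of the spaces $\Hom(\rad P,M(\Gamma,\gamma))$, for $P$ indecomposable projective, while its even arcs count bases of the spaces $\Hom(P,M(\Gamma,\gamma))$. The difference is the index.

A curve is also an object of the cluster category of $(S,M)$ \cite{A,BZ2}, so it has a cluster character $X^\Gamma_\gamma$ in the sense of Palu \cite{P}. We obtain the second theorem of Br\"ustle and Zhang as well.

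\begin{theorem}[\cite{BZ1}]\label{character}
For every curve $\gamma$ in $(S,M)$,
\[
X^\Gamma_\gamma=E^\Gamma_\gamma(x_1,\dots,x_n,1,\dots,1).
\]
\end{theorem}

Let us compare with earlier work. The proof of Theorem \ref{main} in \cite{BZ1} takes two extremal paths from \cite{S} and splices them along intervals. It then writes down an injective presentation from the peaks and valleys of the string, and proves homogeneity by a telescoping computation. Another route passes through perfect matchings of snake graphs \cite{MS} and their lattice structure \cite{MSW,CS}; see \cite[Section 11]{GLS} for the comparison with Caldero--Chapoton functions. Related formulas are given by matrix products in \cite{ADSS}, and are proved through exchange relations and hyperbolic geometry in \cite{PRS}. The proof of Theorem \ref{main} below starts from the definitions. It needs no auxiliary model, no induction and no result on cluster algebras, and it never constructs an injective presentation.

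Several ingredients are known. The closest work on the combinatorial side is that of Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m, who encode paths by the directions of their even arcs, as we do, and match them with order ideals \cite[Section 3 and Theorem 4.7]{KY}. Their leading term is the weight of a minimal matching, which one still has to identify with the index. Labelling a corner by the opposite side is the device of Yurikusa's matchings of angles \cite{Y}. Lemma \ref{index} is a special case of the $\mathbf g$-vector formula of Derksen, Weyman and Zelevinsky \cite{DWZ}, which Labardini-Fragoso applied to arcs in \cite[Section 7]{LF}; we prove it directly. The two lemmas of Section 5 are due to Palu \cite{P} and to Haupt (Poettering) \cite{H}, the latter building on Cerulli Irelli \cite{CI}. We include short proofs of both. What we contribute is the local argument of Section 4.

Sections 2 and 3 contain the definitions. Theorem \ref{main} is proved in Section 4 and Theorem \ref{character} in Section 5.

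\section{Cluster algebras of a marked surface}

Let $\tau_1,\dots,\tau_n$ be the internal arcs of $\Gamma$. The boundary arcs also belong to $\Gamma$. For $s\in\Gamma$, let $[s]\in\mathbb Z^n$ be the $i$-th unit vector if $s=\tau_i$, and $0$ if $s$ is a boundary arc. For $\be\in\mathbb Z^n$ put $X^\be=\prod x_i^{e_i}$ and $Y^\be=\prod y_i^{e_i}$.

As there are no punctures, every triangle has three distinct sides, and every internal arc lies in two distinct triangles. Orient the boundary of each triangle anticlockwise. For a side $s$ of a triangle $\Delta$, let $s^+$ be the next side and $s^-$ the previous one. This notation depends on $\Delta$, which will always be specified. In $\Delta$,
\begin{equation}\label{opposite}
\text{the head of $s$ is opposite to $s^-$, and the tail of $s$ is opposite to $s^+$.}
\end{equation}

The quiver $Q_\Gamma$ has the internal arcs as vertices. Each triangle contributes an arrow $s\to s^+$ whenever its sides $s$ and $s^+$ are both internal. The $(i,j)$-entry of $B_\Gamma$ is the number of arrows $\tau_j\to\tau_i$ minus the number of arrows $\tau_i\to\tau_j$. In other words, for an internal arc $s$,
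\begin{equation}\label{B}
B_\Gamma[s]=\sum_{\Delta\ni s}\bigl([s^+]-[s^-]\bigr),
\end{equation}
where the sum is over the two triangles with side $s$. We write $\mathcal A_\Gamma$ for the cluster algebra with exchange matrix $B_\Gamma$, initial cluster $x_1,\dots,x_n$ and principal coefficients $y_1,\dots,y_n$. All conventions are those of \cite{BZ1}.

\section{Schiffler's expansion formula}

\subsection{Complete $(\Gamma,\gamma)$-paths}
Orient a curve $\gamma$ and put it in minimal position with respect to $\Gamma$. It starts at $p_0$, crosses internal arcs $t_1,\dots,t_d$ at points $p_1,\dots,p_d$, and ends at $p_{d+1}$. The arcs $t_k$ need not be distinct. We have $d=0$ exactly when $\gamma\in\Gamma$.

For $0\le k\le d$, let $\gamma_k$ be the segment from $p_k$ to $p_{k+1}$. If $d\ge1$, it runs through a triangle $\Delta_k$. The segments $\gamma_0$ and $\gamma_d$ join a corner to the opposite side, and every other segment joins two different sides. We say that $\gamma_k$ \emph{meets} a side of $\Delta_k$ if it has an end in the interior of that side.

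\begin{defn}[\cite{MS,S}]
A \emph{complete $(\Gamma,\gamma)$-path} is a path $\alpha=\alpha_1\cdots\alpha_{2d+1}$ from $p_0$ to $p_{d+1}$, made of oriented arcs of $\Gamma$, such that:
\begin{itemize}
\item[(C1)] the arc underlying $\alpha_{2k}$ is $t_k$, for $1\le k\le d$;
\item[(C2)] the part of $\alpha$ from $p_k$ through $\alpha_{2k+1}$ to $p_{k+1}$ is homotopic to $\gamma_k$, for $0\le k\le d$.
\end{itemize}
Here a crossing $p_k$ is regarded as a point of $\alpha_{2k}$.
\end{defn}

\subsection{The sum over paths}
The arc $\alpha_{2k}$ is \emph{$\gamma$-oriented} if its direction agrees with the orientation of $\partial\Delta_k$, and hence disagrees with that of $\partial\Delta_{k-1}$. Let $I_\alpha$ be the set of all $k$ for which this happens. Put
\[
\nu(\alpha)=\sum_{k=0}^d[\alpha_{2k+1}]-\sum_{k=1}^d[t_k],
\qquad
\be(I)=\sum_{k\in I}[t_k]\quad\text{for }I\subseteq\{1,\dots,d\}.
\]
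Schiffler's expansion is the sum over all complete $(\Gamma,\gamma)$-paths
\[
E^\Gamma_\gamma=\sum_\alpha X^{\nu(\alpha)}\,Y^{\be(I_\alpha)}.
\]

\section{The module-theoretic form of the expansion}

\subsection{String modules and their submodules}
Let $K$ be an algebraically closed field. The Jacobian algebra $J$ of $\Gamma$ is the quotient of $KQ_\Gamma$ by the paths of length two whose arrows come from the same triangle. It is finite-dimensional \cite{ABCP}. We view finite-dimensional $J$-modules $L$ as representations, and put $L_s=0$ when $s$ is a boundary arc. Each side $s$ of each triangle then gives a linear map $L_s\to L_{s^+}$.

A walk $w$ in a quiver is \emph{reduced} if no step is immediately followed by its inverse. If such a walk visits $t_1,\dots,t_d$, its \emph{string representation} $V(w)$ has a basis $z_1,\dots,z_d$, with $z_k$ at the vertex $t_k$. An arrow $c$ sends $z_u$ to $z_v$ if $|u-v|=1$ and the step between these positions is $c$, pointing from $u$ to $v$. It kills the other basis vectors. A subrepresentation spanned by some of the $z_k$ is called \emph{coordinate}.

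The segments $\gamma_1,\dots,\gamma_{d-1}$ define a walk $w$ through $t_1,\dots,t_d$ in $Q_\Gamma$. It is reduced because $\Delta_{k-1}\ne\Delta_k$. The string module of $\gamma$ is
\[
V=M(\Gamma,\gamma)=V(w).
\]
Thus the map $V_s\to V_{s^+}$ of a triangle $\Delta$ moves a crossing on $s$ along its segment in $\Delta$ if that segment meets $s^+$, and kills it otherwise.

Call $I\subseteq\{1,\dots,d\}$ \emph{closed} if the $z_k$ with $k\in I$ span a submodule of $V$. This submodule has dimension vector $\be(I)$, and the maximal intervals of $I$ form a collection of substrings in the sense of \cite{BZ1}. By definition,
\[
\mu_\be(\Gamma,\gamma)=\#\{I\text{ closed}:\be(I)=\be\}.
\]

\subsection{Paths and closed sets}

\begin{lem}\label{paths}
Let $d\ge1$. The map $\alpha\mapsto I_\alpha$ is a bijection from complete $(\Gamma,\gamma)$-paths to closed sets. If $\alpha^0$ is the path corresponding to $\emptyset$, then
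\[
\nu(\alpha)=\nu(\alpha^0)+B_\Gamma\,\be(I_\alpha).
\]
\end{lem}

\begin{proof}
A subset $I$ prescribes the directions of the even arcs. It therefore prescribes the corners of $\Delta_k$ at which $\alpha_{2k+1}$ has to start and end. Let $a_k$ and $b_k$ be the sides of $\Delta_k$ opposite to these corners. Then $a_0=t_1$ and $b_d=t_d$. For $1\le k\le d$, \eqref{opposite} gives
\begin{equation}\label{rule}
(b_{k-1},a_k)=
\begin{cases}
(t_k^+,t_k^+)&\text{if }k\notin I,\\
(t_k^-,t_k^-)&\text{if }k\in I,
\end{cases}
\end{equation}
with the first entry taken in $\Delta_{k-1}$ and the second in $\Delta_k$.

In the universal cover, (C2) says that the lift of $\alpha_{2k+1}$ joins the two prescribed corners of the lifted triangle. A lifted arc has distinct endpoints and is determined by them. So there is a path with $I_\alpha=I$ if and only if $a_k\ne b_k$ for all $k$. It is then unique, and $\alpha_{2k+1}$ is the third side of $\Delta_k$. Writing $[\Delta_k]$ for the sum of the vectors of the three sides, we have
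\begin{equation}\label{third}
[\alpha_{2k+1}]=[\Delta_k]-[a_k]-[b_k].
\end{equation}

The condition $a_k\ne b_k$ always holds for $k=0$ and $k=d$. For the other $k$, write $\{k,k+1\}=\{u,v\}$ with $t_v=t_u^+$ in $\Delta_k$, so that the arrow sends $z_u$ to $z_v$. The only possible equality between $t_u^\pm$ and $t_v^\pm$ is $t_u^-=t_v^+$. Thus $a_k=b_k$ exactly when $u\in I$ and $v\notin I$. This proves the bijection.

Finally, sum \eqref{third} over $k$ and compare with $I=\emptyset$. By \eqref{rule}, each $k\in I$ adds $[t_k^+]-[t_k^-]$ in each of the two triangles with side $t_k$. By \eqref{B}, it adds $B_\Gamma[t_k]$ in total.
\end{proof}

\subsection{The index}
For an internal arc $s$, let $S_s$ be the simple module at $s$ and $P_s$ its projective cover. If $0\to L\to N^0\to N^1$ is a minimal injective presentation, the \emph{index} $\Ind L\in\mathbb Z^n$ has coordinates
\[
(\Ind L)_s=\dim\Hom(S_s,N^1)-\dim\Hom(S_s,N^0).
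\]
One sets $\Ind_\Gamma(\gamma)=\Ind V$ if $\gamma\notin\Gamma$, and $\Ind_\Gamma(\gamma)=[\gamma]$ if $\gamma\in\Gamma$.

\begin{lem}\label{index}
For every $J$-module $L$ and every internal arc $s$,
\[
(\Ind L)_s=\sum_{\Delta\ni s}\dim\ker\bigl(L_{s^+}\to L_{s^-}\bigr)-\dim L_s.
\]
\end{lem}

\begin{proof}
The differentials of a minimal injective resolution vanish on socles, so $(\Ind L)_s=\dim\Ext^1(S_s,L)-\dim\Hom(S_s,L)$. By the exact sequence
\[
0\to\Hom(S_s,L)\to\Hom(P_s,L)\to\Hom(\rad P_s,L)\to\Ext^1(S_s,L)\to0,
\]
this equals $\dim\Hom(\rad P_s,L)-\dim L_s$.

Sorting paths by their first arrow splits $\rad P_s$ into one summand for each arrow $s\to s^+$. By the relations of $J$, this summand is $P_{s^+}$ modulo the submodule generated by the arrow $s^+\to s^-$ of the same triangle, if there is one. Its space of maps to $L$ is therefore $\ker(L_{s^+}\to L_{s^-})$. If $s^+$ is a boundary arc, there is no summand and the kernel is zero.
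\end{proof}

\begin{lem}\label{minimal}
If $d\ge1$, then $\nu(\alpha^0)=\Ind_\Gamma(\gamma)$.
\end{lem}

\begin{proof}
Take $I=\emptyset$ in \eqref{rule}. If $\gamma_k$ meets two sides $t,t^+$ of $\Delta_k$, then $\{a_k,b_k\}=\{t^+,t^-\}$ and $\alpha^0_{2k+1}=t$. If it meets only $t$, then $\{a_k,b_k\}=\{t,t^+\}$ and $\alpha^0_{2k+1}=t^-$. Either way, $\alpha^0_{2k+1}$ is the unique side $s$ of $\Delta_k$ such that $\gamma_k$ meets $s^+$ but not $s^-$.

On the other hand, in any triangle $\Delta$, the kernel of $V_{s^+}\to V_{s^-}$ has one basis vector for each segment in $\Delta$ that meets $s^+$ but not $s^-$. So for $L=V$ the sum in Lemma \ref{index} counts the odd arcs of $\alpha^0$ equal to $s$. The term $\dim V_s$ counts the even ones.
\end{proof}

\subsection{The expansion formula}

\begin{proof}[Proof of Theorem \ref{main}]
If $\gamma\in\Gamma$, both sides equal $X^{[\gamma]}$. Otherwise Lemmas \ref{paths} and \ref{minimal} give
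\[
E^\Gamma_\gamma=\sum_{I\text{ closed}}X^{\Ind_\Gamma(\gamma)+B_\Gamma\be(I)}\,Y^{\be(I)},
\]
and we collect the terms with $\be(I)=\be$.
\end{proof}

For an internal arc $\gamma$ of $(S,M)$, Schiffler's theorem \cite[Theorem 3.1]{S} states that $E^\Gamma_\gamma$ is the cluster variable $x^\Gamma_\gamma$ of $\gamma$ in $\mathcal A_\Gamma$. This gives the following consequence.

\begin{cor}[\cite{BZ1}]
For every internal arc $\gamma$ of $(S,M)$,
\[
x^\Gamma_\gamma=\sum_\be\mu_\be(\Gamma,\gamma)\,X^{\Ind_\Gamma(\gamma)+B_\Gamma\be}\,Y^\be.
\]
\end{cor}

\begin{example}
We recompute the annulus example of \cite{BZ1}. The internal arcs are $\tau_1,\tau_2,\tau_3$. The triangles, with sides listed anticlockwise, are $(\tau_2,\tau_5,\tau_4)$, $(\tau_1,\tau_2,\tau_3)$ and $(\tau_3,\tau_1,\tau_6)$. Let $\gamma$ cross $\tau_2,\tau_3,\tau_1,\tau_3$, so that $V$ is $z_1\to z_2\to z_3\leftarrow z_4$. The odd arcs of $\alpha^0$ are $\tau_4,\tau_2,\tau_3,\tau_3,\tau_6$, whence
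\[
\Ind_\Gamma(\gamma)=(0,1,2)-(1,1,2)=(-1,0,0).
\]
By \eqref{B}, the monomials $\hat y_i=y_iX^{B_\Gamma[\tau_i]}$ are $\hat y_1=y_1x_2/x_3^2$, $\hat y_2=y_2x_3/x_1$ and $\hat y_3=y_3x_1^2/x_2$. The seven closed sets give
\[
E^\Gamma_\gamma=x_1^{-1}\bigl(1+\hat y_1(1+\hat y_3)(1+\hat y_3+\hat y_2\hat y_3)\bigr).
\]
\end{example}

\section{The Caldero--Chapoton map and the expansion formula}

\subsection{The cluster category and its character}
We recall the facts needed to define $X^\Gamma_\gamma$. The cluster category $\mathcal C$ of $(S,M)$ is a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category. It has a cluster-tilting object $T=T_1\oplus\dots\oplus T_n$ with $\End(T)^{\mathrm{op}}\cong J$ \cite{A}. Write $\Sigma$ for the suspension. By \cite{KR}, the functor $F=\Hom(T,\Sigma-)$ induces an equivalence from $\mathcal C/(\add T)$ to the category of $J$-modules, and every object $Z$ lies in a triangle
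\begin{equation}\label{triangle}
T^1\xrightarrow{\,f\,}T^0\longrightarrow Z\longrightarrow\Sigma T^1,
\qquad T^0,T^1\in\add T.
\end{equation}
The $i$-th coordinate of $\Ind_TZ\in\mathbb Z^n$ is the multiplicity of $T_i$ in $T^0$ minus its multiplicity in $T^1$. It is independent of the triangle \cite{P}.

As in \cite{BZ2}, a curve $\gamma\notin\Gamma$ stands for the indecomposable object $Z_\gamma\notin\add T$ with $FZ_\gamma\cong V$. The arc $\tau_i$ stands for $T_i$, and a boundary arc for $0$. The cluster character of $\gamma$ is
\[
X^\Gamma_\gamma=\sum_\be\chi\bigl(\Gr_\be(FZ_\gamma)\bigr)\,X^{\Ind_TZ_\gamma+B_\Gamma\be}.
\]
Here $\Gr_\be$ is the projective variety of submodules of dimension vector $\be$, and $\chi$ is the Euler characteristic ($\ell$-adic, or topological if $K=\mathbb C$).

\subsection{Comparison of the two formulas}

\begin{lem}[\cite{P}]\label{catindex}
For every curve $\gamma$, we have $\Ind_TZ_\gamma=\Ind_\Gamma(\gamma)$.
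\end{lem}

\begin{proof}
This is clear for $\gamma\in\Gamma$, so let $\gamma\notin\Gamma$. The $2$-Calabi--Yau property gives $F\Sigma\cong\Hom(-,T)^*$. Hence $F\Sigma$ is an equivalence from $\add T$ to the injective $J$-modules, taking $T_i$ to the injective hull of $S_{\tau_i}$. Since $FT^0=0$, the triangle \eqref{triangle} for $Z_\gamma$ yields an injective presentation
\[
0\longrightarrow V\longrightarrow F\Sigma T^1\xrightarrow{F\Sigma f}F\Sigma T^0.
\]
As in any injective presentation, the last map is the direct sum of the minimal presentation, an isomorphism, and a map $0\to N$. The third summand comes from a summand $0\to T'$ of $f$, so $T'\in\add T$ is a summand of the cone $Z_\gamma$. This forces $T'=0$. The isomorphism contributes nothing to the difference of multiplicities, and the claim follows.
\end{proof}

The next proof is a condensed form of the iterated torus actions of \cite{H}. It uses the standard fact that a projective variety with a $K^*$-action has the same Euler characteristic as its fixed locus \cite{BB}.

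\begin{lem}[\cite{H}]\label{euler}
For a reduced walk $w$ in any quiver $Q$, the number of coordinate subrepresentations of $V(w)$ with dimension vector $\be$ is $\chi(\Gr_\be(V(w)))$.
\end{lem}

\begin{proof}
Let $w$ visit $t_1,\dots,t_d$. We use induction on $d-\#\{t_1,\dots,t_d\}$, allowing $Q$ to be infinite. If the $t_k$ are distinct, every subrepresentation is coordinate and we are done.

Otherwise choose $p<q$ with $t_p=t_q$ and $q-p$ minimal. The part of $w$ between these positions is a reduced cycle with no other repeated vertex, so it uses no arrow twice. Pick an arrow $c$ on it. Let $h_k$ be the number of steps $c$ minus the number of steps $c^{-1}$ before position $k$. Then $h_p\ne h_q$.

Let $Q'$ be the covering of $Q$ with vertex set $Q_0\times\mathbb Z$ in which the lifts of $c$ raise the second coordinate by one and the other arrows preserve it. The walk $w$ lifts to a reduced walk $w'$ through the vertices $(t_k,h_k)$. It visits more distinct vertices than $w$, so the lemma holds for $w'$.

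Let $\lambda\in K^*$ act by $z_k\mapsto\lambda^{h_k}z_k$. This commutes with each arrow up to a scalar, so $K^*$ acts on $\Gr_\be(V(w))$. The fixed points are the subrepresentations graded by $h$, that is, the subrepresentations of $V(w')$. Therefore
\[
\chi\bigl(\Gr_\be(V(w))\bigr)=\sum_{\be'}\chi\bigl(\Gr_{\be'}(V(w'))\bigr),
\]
where $\be'$ runs over the dimension vectors of $Q'$ projecting to $\be$. Since $V(w)$ and $V(w')$ have the same coordinate subrepresentations, the lemma holds for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{character}]
By Lemmas \ref{catindex} and \ref{euler},
\[
X^\Gamma_\gamma=\sum_\be\mu_\be(\Gamma,\gamma)\,X^{\Ind_\Gamma(\gamma)+B_\Gamma\be}.
\]
By Theorem \ref{main}, this is $E^\Gamma_\gamma$ evaluated at $y_1=\dots=y_n=1$.
\end{proof}

\end{document}
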